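# A short proof of the functional central limit theorem for the mean intraday correlation curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Jiang and Liu (2026) proved a central limit theorem in $L^2[0,1]$ for the across-day average of blockwise truncated realized correlations. We give a much shorter proof of the full theorem, under weaker hypotheses. The high-frequency part rests on one pathwise expansion and one martingale inequality. It needs no auxiliary price process, no Itô decomposition of the covariance, no Gaussian approximation of returns and no exponential inequality. The only limit theorem we quote is the scalar one for bounded mixing sequences.

## 1. Previous results and what is new

Andersen, Su, Todorov and Zhang [2] proved a functional central limit theorem for the mean intraday volatility curve. Christensen, Hounyo and Liu [3] studied the correlation curve obtained by first averaging covariances across days. Guo, Jiang and Liu [1] instead average the local correlations, so the errors of a nonlinear function accumulate over days. Their main result, [1, Theorem 3.4], says that these errors are negligible and that the average is asymptotically Gaussian.

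To my knowledge, the proof in [1] is the only existing one. It uses twelve lemmas (S1.1–S1.6 and S2.1–S2.6), Proposition 3.2, and the Hilbert-space central limit theorem of Dedecker and Merlevède [5]. The contribution of this paper is a simpler proof, with three changes.

1. **No auxiliary model.** In [1], the conditional mean of a quadratic remainder is bounded by an unconditional fourth moment, which is too large when volatility jumps. The authors therefore compute the Itô characteristics of the covariance and enlarge the probability space. On each block they construct a second price process, with covariance frozen at the first volatility or correlation jump, and compare two estimators. We keep the conditioning and apply Doob's inequality to the original process (Lemma 3). We also compare the estimator with the *block average* of the correlation, so that the first-order variation of the covariance cancels (Lemma 4).

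2. **An algebraic treatment of the random threshold.** Lemma S1.4 of [1] bounds bipower variation from below. It uses Gaussian approximations of the returns, disjoint pairs, Azuma's inequality and a count of exceptional increments. We square the bipower summands. The martingale inequality already needed for realized covariance then suffices, and no regularity of the volatility is used (Lemma 2).

3. **No path regularity in the limit theorem.** Lemma S2.5 of [1] obtains trace-norm summability from increment estimates and an optimized finite-rank approximation. We reduce it to a scalar covariance inequality (Lemma 5). Tightness then follows at once.

As a by-product, volatility and correlation may have infinite jump activity, and the mixing exponent $q\ge3$ of [1] is lowered to $q\ge1$.

Three ideas are kept from [1]: boundedness of correlations on bad blocks, a global quadratic Taylor bound, and conditional centering across days. Second-order expansions of functions of local covariance estimators are standard; see Jacod and Rosenbaum [8]. Section 5 adapts classical ideas. Hilbert-valued covariance inequalities are due to Dehling and Philipp [6], the Gaussian averaging device goes back to Marcinkiewicz and Zygmund [9], and the central limit theorem for bounded mixing Hilbert-valued sequences is known [5, 10].

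## 2. The theorem

We work on a filtered probability space and write $E_s=E(\,\cdot\mid\mathcal F_s)$. The symbol $|\cdot|$ denotes the Euclidean or Frobenius norm, and $\|\xi\|_p=(E|\xi|^p)^{1/p}$. Let $H=L^2[0,1]$, let $(f\otimes f')w=f\langle f',w\rangle$, and let $\|\cdot\|_{\rm tr}$ be the trace norm.

### Model

The bivariate log-price $Z=(X,Y)^\top$ is
$$
Z_t=Z_0+\int_0^ta_u\,du+M_t+J_t,\qquad
\frac{d\langle M\rangle_t}{dt}=c_t=
\begin{pmatrix}(\sigma^X_t)^2&\rho_t\sigma^X_t\sigma^Y_t\\ \rho_t\sigma^X_t\sigma^Y_t&(\sigma^Y_t)^2\end{pmatrix}.
$$
Here $a$ is predictable, $M$ is a continuous local martingale, and $J$ is adapted and equal to the sum of its jumps. The process $\theta=(\sigma^X,\sigma^Y,\rho)$ is adapted and càdlàg, with $|\rho|\le1$.

Day $i$ is the interval $[\underline t_i,\underline t_i+1]$, where $\underline t_i=(i-1)(1+g_{\rm nt})$ for a fixed $g_{\rm nt}\ge0$. Its correlation curve is $\rho_i(\kappa)=\rho_{\underline t_i+\kappa}$, $\kappa\in[0,1]$. We assume the following.

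- **(A1)** We have $\sigma^X,\sigma^Y\ge\sqrt{\underline c}$ for a constant $\underline c>0$. Also $\sup_t(\|a_t\|_p+\|c_t\|_p)<\infty$ for every finite $p$.
- **(A2)** The number $K(s,t]$ of jumps of $J$ in $(s,t]$ satisfies $E_sK(s,t]\le E_s\int_s^t\chi_u\,du$, where $\chi\ge0$ and $\sup_t\|\chi_t\|_2<\infty$.
- **(A3)** We have $\theta_t=\theta_0+\int_0^t\beta_u\,du+N_t$, where $N$ is an $L^2$ martingale with $\operatorname{tr}\langle N\rangle_t=\int_0^tv_u\,du$, and $\sup_t(\|\beta_t\|_4+\|v_t\|_2)<\infty$.
- **(A4)** The sequence of paths $(\rho_i)$ is strictly stationary. Its strong mixing coefficients satisfy $\alpha(h)=O(h^{-1-\epsilon})$ for some $\epsilon>0$.

### Estimator

Prices are observed at spacing $1/n$ within each day. Let $k\ge2$ divide $n$, split each day into blocks of $k$ returns, and put
$$
L=\frac kn,\qquad \delta=\frac1k+\frac kn .
$$
Fix $\tau_X,\tau_Y>0$ and $\varpi\in(0,1/2)$. On a block with returns $\Delta_1Z,\dots,\Delta_kZ$, set
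$$
\hat b^X=\frac{\pi n}{2(k-1)}\sum_{\ell=2}^k|\Delta_{\ell-1}X|\,|\Delta_\ell X| .
$$
The return $\Delta_\ell X$ is *deleted*, meaning replaced by zero, if $|\Delta_\ell X|>\tau_X(\hat b^X)^{1/2}n^{-\varpi}$. The same rule is applied to $Y$. From the resulting vectors $\Delta_\ell Z^{\rm tr}$, form
$$
\hat c=\frac nk\sum_{\ell=1}^k\Delta_\ell Z^{\rm tr}(\Delta_\ell Z^{\rm tr})^\top,\qquad \hat\rho=\operatorname{cor}(\hat c).
$$
For a positive semidefinite matrix $y$ we define $\operatorname{cor}(y)=y_{12}/\sqrt{y_{11}y_{22}}\in[-1,1]$, with value $0$ if $y_{11}y_{22}=0$.

Let $\hat\rho_i$ be the step function formed by the block estimates of day $i$, and put
$$
\tilde\rho=\frac1T\sum_{i=1}^T\hat\rho_i,\qquad \bar\rho_T=\frac1T\sum_{i=1}^T\rho_i .
$$
Under (A4), let $r=E\rho_i$ and $A_i=\rho_i-r$. For $h\in\mathbb Z$, let $\Gamma_h=E(A_i\otimes A_{i+h})$, with any $i>|h|$. This operator has kernel $\gamma_h(\kappa,\kappa')=\operatorname{Cov}(\rho_i(\kappa),\rho_{i+h}(\kappa'))$.

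Constants $C$ and $C_p$ are deterministic and may change from line to line. They never depend on $n$, $k$, $T$, the day or the block.

**Theorem.**

**(a)** *Under (A1)–(A3), for all $T,n,k$,*
$$
E\|\tilde\rho-\bar\rho_T\|_H^2\le C(\delta/T+\delta^2).
$$

**(b)** *Under (A4), $\sum_{h\in\mathbb Z}\|\Gamma_h\|_{\rm tr}<\infty$. The operator $\mathcal C=\sum_h\Gamma_h$ is nonnegative, self-adjoint and trace class, and has kernel $\sum_h\gamma_h$. Moreover $\sqrt T(\bar\rho_T-r)\Rightarrow G$ in $H$, where $G$ is centered Gaussian with covariance $\mathcal C$.*

**(c)** *Under (A1)–(A4), if $T\to\infty$ and $T\delta^2\to0$, then*
$$
\sqrt T(\tilde\rho-r)=\frac1{\sqrt T}\sum_{i=1}^TA_i+o_P(1)\ \Rightarrow\ G\qquad\text{in }H .
$$

### The theorem contains Theorem 3.4 of [1]

The estimator is the same, and (b) and (c) give all the conclusions of that theorem. We check that its hypotheses imply ours.

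**(A1)** follows from the variance lower bound in Assumption 2.6 of [1] and the uniform exponential moments in Assumption 2.3.

**(A2).** By Assumptions 2.1 and 2.3, the jump measure of $X$ has compensator $\chi^X_u\,du\,F^X(dx)$, with $F^X$ finite and $\chi^X$ bounded in every $L^p$. The same holds for $Y$. Take $\chi=F^X(\mathbb R)\chi^X+F^Y(\mathbb R)\chi^Y$.

**(A3).** By Assumptions 2.2–2.4, each coordinate of $\theta$ has dynamics
$$
b_u\,du+\Sigma_u\,dW_u+\int\phi(u,x)\,\mu(du,dx).
$$
Here $W$ is a vector Brownian motion, and $\mu$ has compensator $\psi_u\,du\,F(dx)$ with $F$ finite. The processes $b$ and $\psi$ are bounded in $L^4$, and $\Sigma$ is bounded in $L^8$. For the volatilities, $\phi=x$ and $F$ has a finite eighth moment. For the correlation, we may take $|\phi|\le2$. In both cases $\int\phi^2dF\le C$. Compensating the jumps gives drift $b+\psi\int\phi\,dF$ and bracket density at most $C(|\Sigma|^2+\psi)$, as required.

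**(A4).** Assumption 2.5 makes $\rho_i(\kappa)$ a function, not depending on $i$, of a stationary process at time $\underline t_i+\kappa$. That process has mixing coefficients $O(s^{-q-\iota})$ with $\iota>0$. Days $i$ and $i+h$ are at least $h-1$ time units apart, so $q\ge1$ suffices.

**Rates.** Assumption 3.1 takes $T\asymp n^{\nu}$ and $k\asymp n^{\nu'}$ with $0<\nu/2<\nu'<1-\nu/2$. Hence $T\delta^2\to0$.

## 3. Tools

Besides the inequalities of Doob and Burkholder–Davis–Gundy (BDG), we quote two classical scalar results.

**Davydov's inequality [4].** If real random variables $\xi,\eta$ are measurable with respect to two $\sigma$-fields with strong mixing coefficient $\alpha$, then for $p>2$,
$$
|\operatorname{Cov}(\xi,\eta)|\le12\,\alpha^{1-2/p}\|\xi\|_p\|\eta\|_p .
$$

**Ibragimov's theorem [7, Theorem 18.5.4].** Let $(\xi_i)$ be a bounded, centered, strictly stationary real sequence with summable strong mixing coefficients. Then the variance of $T^{-1/2}\sum_{i\le T}\xi_i$ has a finite limit $\sigma^2$, and $T^{-1/2}\sum_{i\le T}\xi_i\Rightarrow N(0,\sigma^2)$. (The case $\sigma^2=0$ is Chebyshev's inequality.)

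The next inequality will control the threshold, the sampling error and the sum over days.

**Lemma 1.** *Let $p\ge2$, and let $\xi_1,\dots,\xi_m\in L^p$ be adapted to a filtration $(\mathcal G_j)_{j=0}^m$. Then*
$$
\Big\|\frac1m\sum_{j=1}^m\xi_j\Big\|_p\le \frac{C_p}{\sqrt m}\max_j\|\xi_j\|_p+\max_j\|E(\xi_j\mid\mathcal G_{j-1})\|_p .
$$

*Proof.* The martingale differences $\eta_j=\xi_j-E(\xi_j\mid\mathcal G_{j-1})$ satisfy $\|\eta_j\|_p\le2\|\xi_j\|_p$. By BDG and Minkowski's inequality,
$$
\Big\|\sum_j\eta_j\Big\|_p^2\le C_p\Big\|\sum_j|\eta_j|^2\Big\|_{p/2}\le C_p\sum_j\|\eta_j\|_p^2 .
$$
Add back the conditional means. ∎

## 4. The estimation error: proof of (a)

Fix a block $[s,s+L]$ with grid points $t_\ell=s+\ell/n$. Write $\operatorname{av}(f)=L^{-1}\int_s^{s+L}f_u\,du$. Define the rescaled continuous returns $x_\ell$ and their centered squares $\zeta_\ell$ by
$$
x_\ell=w_\ell+d_\ell,\qquad w_\ell=\sqrt n\,(M_{t_\ell}-M_{t_{\ell-1}}),\qquad d_\ell=\sqrt n\int_{t_{\ell-1}}^{t_\ell}a_u\,du,
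$$
$$
\zeta_\ell=x_\ell x_\ell^\top-n\int_{t_{\ell-1}}^{t_\ell}c_u\,du .
$$
By (A1) and BDG, $\|w_\ell\|_p\le C_p$ and $\|d_\ell\|_p\le C_pn^{-1/2}$ for all $p$. By the definition of $\langle M\rangle$, the matrix $w_\ell w_\ell^\top-n\int_{t_{\ell-1}}^{t_\ell}c_u\,du$ has mean zero given $\mathcal F_{t_{\ell-1}}$. Every other term of $\zeta_\ell$ contains a factor $d_\ell$. Hence, for all finite $p$,
$$
\|x_\ell\|_p+\|\zeta_\ell\|_p\le C_p,\qquad \|E_{t_{\ell-1}}\zeta_\ell\|_p\le C_pn^{-1/2}. \tag{1}
$$

**Lemma 2.** *The probability that the block contains no price jump and yet some return is deleted is at most $Ck^{-2}$.*

*Proof.* It suffices to treat $X$. Let $y_\ell$ be the first coordinate of $x_\ell$ and $z_\ell$ the $(1,1)$ entry of $\zeta_\ell$. By (A1), $y_\ell^2\ge\underline c+z_\ell$. Using this twice gives
$$
y_{\ell-1}^2y_\ell^2\ \ge\ \underline c\,y_{\ell-1}^2+y_{\ell-1}^2z_\ell\ \ge\ \underline c^2+\underline c\,z_{\ell-1}+y_{\ell-1}^2z_\ell .
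$$
Averaging over $\ell$, we get
$$
Q:=\frac1{k-1}\sum_{\ell=2}^ky_{\ell-1}^2y_\ell^2\ \ge\ \underline c^2+R,\qquad
R:=\frac1{k-1}\sum_{\ell=2}^k\big(\underline c\,z_{\ell-1}+y_{\ell-1}^2z_\ell\big).
$$
Apply Lemma 1 separately to $(z_\ell)$ and $(y_{\ell-1}^2z_\ell)$. Since $y_{\ell-1}$ is $\mathcal F_{t_{\ell-1}}$-measurable, (1) and Hölder's inequality give $\|R\|_4\le C(k^{-1/2}+n^{-1/2})\le Ck^{-1/2}$.

Let $y_*=\max_\ell|y_\ell|$. If there is no price jump, then $y_\ell=\sqrt n\,\Delta_\ell X$, and so $Q\le y_*^2\,\hat b^X$. A deletion then means that $y_*^2>\tau_X^2n^{1-2\varpi}\hat b^X$, which forces
$$
y_*^4\ \ge\ \tau_X^2n^{1-2\varpi}Q\ \ge\ \tau_X^2n^{1-2\varpi}(\underline c^2+R).
$$
By (1), $Ey_*^{4p}\le C_pk$. Markov's inequality therefore bounds the probability in question by
$$
P\big(|R|\ge\tfrac12\underline c^2\big)+P\big(y_*^4\ge\tfrac12\underline c^2\tau_X^2n^{1-2\varpi}\big)\le Ck^{-2}+C_p\,k\,n^{-p(1-2\varpi)} .
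$$
Take $p=3/(1-2\varpi)$ and use $k\le n$. ∎

There are three sources of error on the block: sampling noise, movement of $\theta$, and jumps or deletions. Let $B$ be the event that the block contains a price jump or a deleted return, and put
$$
D=\frac1k\sum_{\ell=1}^k\zeta_\ell,\qquad V=\sup_{s\le u\le s+L}|\theta_u-\theta_s|,\qquad U=|D|+V+\mathbf 1_B .
$$

**Lemma 3.** $\|E_sU^2\|_2\le C\delta$.

*Proof.* We bound the three terms in turn. Lemma 1 and (1) give $\|E_s|D|^2\|_2\le\|D\|_4^2\le C/k$.

By (A3), Cauchy–Schwarz with $L\le1$, and the conditional form of Doob's inequality,
$$
E_sV^2\le E_s\int_s^{s+L}(2|\beta_u|^2+8v_u)\,du .
$$
The integrand is bounded in $L^2$, so $\|E_sV^2\|_2\le CL$.

Finally, let $B'$ be the event in Lemma 2. Then $\mathbf 1_B\le K(s,s+L]+\mathbf 1_{B'}$. By (A2) and Lemma 2,
$$
\|E_s\mathbf 1_B\|_2\le CL+P(B')^{1/2}\le C(L+1/k).\qquad∎
$$

Let $\lambda$ be the derivative of $\operatorname{cor}$ at $c_s$. It is the linear form on symmetric matrices given by
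$$
\lambda(y)=\frac{y_{12}}{\sigma^X_s\sigma^Y_s}-\frac{\rho_s}2\Big(\frac{y_{11}}{(\sigma^X_s)^2}+\frac{y_{22}}{(\sigma^Y_s)^2}\Big).
$$
Its coefficients are $\mathcal F_s$-measurable and bounded by $1/\underline c$.

**Lemma 4.** *Almost surely, $|\hat\rho-\operatorname{av}(\rho)-\lambda(D)|\le CU^2$.*

*Proof.* Let $\Lambda=\operatorname{diag}(1/\sigma_s^X,1/\sigma_s^Y)$. We first show that every positive semidefinite $y$ satisfies
$$
|\operatorname{cor}(y)-\rho_s-\lambda(y-c_s)|\le C\,|\Lambda(y-c_s)\Lambda|^2. \tag{2}
$$
Since $\operatorname{cor}(\Lambda y\Lambda)=\operatorname{cor}(y)$, it is enough to prove (2) when $c_s$ has unit diagonal. On the ball $|y-c_s|\le1/2$, the function $y_{12}/\sqrt{y_{11}y_{22}}$ then has second derivatives bounded by an absolute constant, and (2) is Taylor's theorem. Outside that ball, the left side is at most $2+C|y-c_s|\le C'|y-c_s|^2$. This proves (2).

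If $U\ge1$, the lemma is immediate, because its left side is at most $2+C|D|\le CU^2$.

Suppose $U<1$. Then $B$ does not occur, so $\hat c=\operatorname{av}(c)+D$. For $u$ in the block, the ratios $\sigma_u^X/\sigma_s^X$ and $\sigma_u^Y/\sigma_s^Y$ are within $V/\sqrt{\underline c}$ of $1$, and $|\rho_u-\rho_s|\le V<1$. Therefore
$$
|\Lambda(c_u-c_s)\Lambda|\le CU,\qquad |\Lambda(\hat c-c_s)\Lambda|\le CU .
$$
Apply (2) to $y=\hat c$. Then apply it to $y=c_u$ and average over $u$. With deterministic implied constants, this gives
$$
\begin{aligned}
\hat\rho&=\rho_s+\lambda(\operatorname{av}(c)-c_s)+\lambda(D)+O(U^2),\\
\operatorname{av}(\rho)&=\rho_s+\lambda(\operatorname{av}(c)-c_s)+O(U^2).
\end{aligned}
$$
Subtract the second line from the first. ∎

**Proof of (a).** For a fixed time $t$ in the block, let $e=\hat\rho-\rho_t$. By Lemma 4,
$$
e=\lambda(D)+(\operatorname{av}(\rho)-\rho_t)+O(U^2). \tag{3}
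$$
This gives $|e|\le CU$ when $U<1$. The same bound holds when $U\ge1$, since $|e|\le2$.

Next we bound the conditional means of the first two terms in (3). By (1) and the tower property,
$$
\|E_s\lambda(D)\|_2=\|\lambda(E_sD)\|_2\le Cn^{-1/2}=C\sqrt{L/k}\le C\delta .
$$
For $u$ in the block, (A3) gives $E_s(\theta_u-\theta_t)=E_s\int_t^u\beta_{u'}\,du'$. Hence $\|E_s(\operatorname{av}(\rho)-\rho_t)\|_2\le CL$. Combining these facts with Lemma 3, we obtain
$$
\|e\|_2\le C\sqrt\delta,\qquad \|E_se\|_2\le C\delta . \tag{4}
$$

Now fix $\kappa\in[0,1)$. Let $s_i$ be the start of the block containing $\underline t_i+\kappa$, and let $e_i=\hat\rho_i(\kappa)-\rho_i(\kappa)$. Since $s_i+L\le s_{i+1}$, the sequence $(e_i)$ is adapted to $\mathcal G_i=\mathcal F_{s_{i+1}}$. Lemma 1 and (4) give
$$
\|\tilde\rho(\kappa)-\bar\rho_T(\kappa)\|_2=\Big\|\frac1T\sum_{i=1}^Te_i\Big\|_2\le C\big(\sqrt{\delta/T}+\delta\big).
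$$
Square and integrate over $\kappa$. ∎

## 5. The Gaussian limit: proofs of (b) and (c)

**Lemma 5.** *For $p>2$ and $h\ge1$, we have $\|\Gamma_h\|_{\rm tr}\le C_p\,\alpha(h)^{1-2/p}$.*

*Proof.* The operator $\Gamma_h$ has a bounded kernel, so it is compact. Write its singular value decomposition as $\Gamma_h=\sum_j\mu_j\,f_j\otimes f_j'$, with $(f_j)$ and $(f_j')$ orthonormal. Then $\mu_j=E[\langle A_1,f_j\rangle\langle A_{1+h},f_j'\rangle]$. For $g\in\mathbb R^m$, put
$$
\xi_g=\sum_{j\le m}g_j\langle A_1,f_j\rangle,\qquad \eta_g=\sum_{j\le m}g_j\langle A_{1+h},f_j'\rangle .
$$
Let $\mathbb E_g$ denote integration over a standard Gaussian vector $g$. Davydov's inequality for each fixed $g$, followed by Hölder's inequality in $g$, gives
$$
\sum_{j\le m}\mu_j=\mathbb E_g\operatorname{Cov}(\xi_g,\eta_g)\le12\,\alpha(h)^{1-2/p}\,\big(E\,\mathbb E_g|\xi_g|^p\big)^{1/p}\big(E\,\mathbb E_g|\eta_g|^p\big)^{1/p}.
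$$
For a fixed sample point, $\xi_g$ and $\eta_g$ are centered normal variables as functions of $g$. Their variances are at most $4$, by Bessel's inequality and $\|A_i\|_H\le2$. The last two factors are thus bounded in terms of $p$ alone. Take the supremum over $m$. ∎

**Proof of (b).** Choose $p$ with $(1+\epsilon)(1-2/p)>1$, so that $\sum_h\alpha(h)^{1-2/p}<\infty$. We have $\|\Gamma_0\|_{\rm tr}=E\|A_1\|_H^2\le4$ and $\Gamma_{-h}=\Gamma_h^*$. Lemma 5 therefore gives $\sum_h\|\Gamma_h\|_{\rm tr}<\infty$. By Davydov's inequality, $\sum_h\gamma_h$ converges uniformly on $[0,1]^2$, so it is the kernel of $\mathcal C$.

Let $S_T=\sqrt T(\bar\rho_T-r)=T^{-1/2}\sum_{i\le T}A_i$. Its covariance operator is
$$
\mathcal C_T=\sum_{|h|<T}(1-|h|/T)\,\Gamma_h ,
$$
which tends to $\mathcal C$ in trace norm by dominated convergence. Hence $\mathcal C$ is nonnegative, self-adjoint and trace class. In particular, it is the covariance of a centered Gaussian element $G$ of $H$.

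Let $\Pi_m$ be the projection onto the first $m$ vectors of an orthonormal basis of $H$. Ibragimov's theorem gives $\langle S_T,f\rangle\Rightarrow\langle G,f\rangle$ for every $f\in H$. By the Cramér–Wold device, $\Pi_mS_T\Rightarrow\Pi_mG$. Also, as $T\to\infty$,
$$
E\|S_T-\Pi_mS_T\|_H^2=\operatorname{tr}\big((I-\Pi_m)\mathcal C_T\big)\longrightarrow\operatorname{tr}\big((I-\Pi_m)\mathcal C\big)=E\|G-\Pi_mG\|_H^2=:\varepsilon_m .
$$
So every bounded 1-Lipschitz function $\varphi$ on $H$ satisfies
$$
\limsup_{T\to\infty}|E\varphi(S_T)-E\varphi(G)|\le2\sqrt{\varepsilon_m}.
$$
Since $\varepsilon_m\to0$, we conclude that $S_T\Rightarrow G$. ∎

**Proof of (c).** By (a),
$$
E\|\sqrt T(\tilde\rho-\bar\rho_T)\|_H^2\le C(\delta+T\delta^2)\longrightarrow0 .
$$
Part (b) and Slutsky's theorem finish the proof. ∎
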